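# All Few-Body Invariants of the $1/r^2$ Supersymmetric t-J Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all few-body invariants of motion of the $SU(N)$ supersymmetric t-J model, $N\ge2$, with $1/r^2$ hopping and exchange on a ring of equally spaced sites. The result holds for every $su(m|n)$ Haldane-Shastry chain with $m\ne n$. For each $k$ and every sufficiently long ring, the invariants acting on at most $k$ sites at a time have a basis of ordered products of Yangian generators and higher Hamiltonians, and we count them exactly. Nothing is assumed about their range, translation invariance or internal symmetry. The proof shows that conservation forces the leading part of an invariant to obey the operator product expansion of a current algebra.

---

The inverse-square spin chain of Haldane and Shastry [1,2] and its doped version, the supersymmetric t-J model [3], have many invariants of motion. Fowler and Minahan [4] built a commuting family from the exchange operators of Polychronakos [5]. Wang and Gruber [6] carried it over to the t-J model by treating holes and electrons as a mixture of bosons and fermions. That family is presented in [6] as the set of all invariants, but it is only a part of it. The Hamiltonian commutes with a non-Abelian Yangian [7–9]. Talstra and Haldane [10] observed that the family of [4] consists of Yangian operators, and they constructed a further hierarchy $H_2,H_3,\dots$. Recent work diagonalizes commuting subalgebras of the Yangian [11,12].

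To our knowledge, it has not been shown that this list is exhaustive. There is room for doubt, since the spectrum is much more degenerate than the Yangian requires [13]. The completeness theorems known for nearest-neighbor chains [14,15] concern sums of operators on adjacent sites, a class which here excludes even the Hamiltonian. In this work we bound only the number of sites in each term, and prove that the Yangian and the hierarchy then give every invariant.

Let us begin with the model. On a ring of $L$ sites, in the normalization of [6],

$$
H_{tJ}=P_G\sum_{a\ne b}\frac{(\pi/L)^2}{\sin^2[\pi(a-b)/L]}\Big[-2\sum_{\sigma=1}^Nc^\dagger_{a\sigma}c_{b\sigma}+P_{ab}-(1-n_a)(1-n_b)\Big]P_G ,\tag{1}
$$

where $P_G$ forbids multiple occupancy and $P_{ab}$ exchanges the spins of two electrons. Each site carries the superspace $V=\mathbb C^{1|N}$. In terms of the graded permutation $\Pi_{ab}$ one has $H_{tJ}=(8\pi^2/L^2)H$, with

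$$
H=\sum_{a<b}J(z_a,z_b)\,\Pi_{ab},\qquad J(z,w)=\frac{zw}{(z-w)^2},\qquad z_a=e^{2\pi\mathrm i a/L}.\tag{2}
$$

We treat any $V=\mathbb C^{m|n}$ with $m\neq n$ and $m+n\ge2$. An operator is *$k$-body* if it is a linear combination of products of on-site operators on at most $k$ sites. The sites and the coefficients are arbitrary.

Write $\mathrm{End}\,V=\mathbb C1\oplus\mathfrak g$ with $\mathfrak g=sl(m|n)$. We use three standard facts [16]. First, $\mathfrak g$ is simple, so $[\mathfrak g,\mathfrak g]=\mathfrak g$. Second, its invariant bilinear forms are the multiples of the nondegenerate form $\langle x,y\rangle=\mathrm{str}(xy)$. Third, the Casimir operator is nonzero on the adjoint representation. To avoid grading signs, elements of $\mathfrak g$ are given Grassmann coefficients that make them even.

Next we recall the known invariants. Let $M_{ab}$ exchange the variables $z_a$ and $z_b$, and put

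$$
\theta_{ab}=\theta(z_a,z_b)=\frac{z_a}{z_a-z_b},\quad p_a=\hbar z_a\partial_{z_a},\quad \xi_a=p_a+\sum_{b\ne a}\theta_{ab}M_{ab},\quad d_a=\xi_a-\sum_{b<a}M_{ab}.
$$

The $d_a$ commute with one another, and symmetric polynomials in them commute with every $M_{ab}$ [8]. Hence $\sum_a d_a^{\,i}$ commutes with $\sum_a d_a^{\,j}$ and with $\sum_a v_a\xi_a^{j-1}$, where $v_a$ is $v\in\mathfrak g$ acting on site $a$.

These operators preserve the wavefunctions obeying $M_{ab}\psi=\Pi_{ab}\psi$. On such wavefunctions each $M$, once moved to the right, may be traded for a $\Pi$, and this replacement respects products. Ordering the $p_a$ to the right, we define

$$
\sum_a d_a^{\,j}\to I_j+\hbar\,jH_j+O(\hbar^2),\qquad \sum_a v_a\xi_a^{j-1}\to Y_j(v)+O(\hbar).\tag{3}
$$

We evaluate $H_j$ and $Y_j(v)$ at the equilibrium point $p_a=0$, $z_a=e^{2\pi\mathrm ia/L}$. This gives the hierarchy of [10], with $H_2=-H$, and the Yangian generators of [8],

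$$
Y_j(v)=\sum_{a,b}v_a(\mathcal L^{j-1})_{ab},\qquad \mathcal L_{ab}=(1-\delta_{ab})\theta_{ab}\Pi_{ab}.\tag{4}
$$

Fix a basis $\{e_\alpha\}$ of $\mathfrak g$ consisting of even and odd elements. Our result is the following.

**Theorem.** *For every $k$ there is an $L_0(k)$, depending also on $m+n$, with the following property. For $L\ge L_0(k)$, the $k$-body operators commuting with $H$ have a basis consisting of the ordered monomials in*

$$Y_j(e_\alpha)\quad(j\ge1),\qquad H_j\quad(j\ge2),$$

*whose indices $j$ add up to at most $k$, each odd generator occurring at most once. Their number is the coefficient of $t^k$ in*

$$
\prod_{j\ge1}\frac{(1+t^j)^{2mn}}{(1-t^j)^{m^2+n^2}}.\tag{5}
$$

For the $SU(2)$ t-J model the numbers for $k=0,1,2,3$ are $1,9,50,219$. For the spin-$\frac12$ chain they are $1,4,14,40$.

We first check, for general $V$, the properties of $H_j$ and $Y_j$ that we need. The commutativity argument is the usual freezing argument [10,17].

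The function $I_j(z,p)$ is a scalar. Indeed, at $\hbar=0$ write $\sum_ad_a^{\,j}=\sum_\sigma f_\sigma\sigma$, summed over coordinate permutations. The term $f_1$ is symmetric, hence central, so the remainder commutes with every $d_a$. The part of the remainder of highest degree in $p$ then commutes with every $p_a$, and therefore vanishes.

Moreover, $I_j$ is symmetric and homogeneous of degree zero in $z$. By the cyclic symmetry of the equilibrium point, $\partial_{p_a}I_j$ and $z_a\partial_{z_a}I_j$ are independent of $a$ there. By homogeneity the latter is zero. So for every $X$ of degree zero in $z$, the bracket

$$\{I_j,X\}=\sum_a\big(\partial_{p_a}I_j\;z_a\partial_{z_a}X-z_a\partial_{z_a}I_j\;\partial_{p_a}X\big)$$

vanishes at equilibrium. The commutation relations preceding (3) now give $[H_i,Y_j(v)]=0$ at order $\hbar$. At order $\hbar^2$ they show that $[H_i,H_j]$ is a scalar, and it must be zero because it is traceless.

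Both $Y_j(v)$ and $H_j$ are $j$-body operators. For $Y_j$ this is clear from (4). A term of order $\hbar$ in $d_a^{\,j}$ contains at most $j-1$ transpositions, all involving $a$. It moves $j$ sites only if it is a $j$-cycle.

By symmetry it suffices to compute the coefficient of the cycle $\Pi_{12}\Pi_{23}\cdots\Pi_{j-1,j}$. Put $\theta_b=\theta_{b-1,b}$, with $z_0=z_j$. The factor $p_a$ differentiates one link $\theta_b$ in its first argument, and so acts as the derivation $\delta\theta_b=-\theta_b(\theta_b-1)$. Summing over $a=1,\dots,j$ gives

$$
\delta\sum_a\prod_{b<a}(\theta_b-1)\prod_{b>a}\theta_b=\delta\Big[\prod_b\theta_b-\prod_b(\theta_b-1)\Big]=j\prod_b\theta_b .\tag{6}
$$

The last step uses $\prod_b\theta_b=\prod_b(\theta_b-1)$, which holds around a cycle.

Now consider an arbitrary $k$-body operator $Q$. It decomposes uniquely as $\sum_{|S|\le k}Q_S$, with $Q_S\in\mathfrak g^{\otimes S}$. Its *symbol* of degree $k$ is the collection of multilinear forms

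$$q(S)=\mathrm{str}_S\Big[Q_S\bigotimes_{a\in S}x_a\Big],\qquad |S|=k,\quad x_a\in\mathfrak g .$$

We regard $q$ as a symmetric function of $k$ points $(x_a,z_a)$. The symbol of a product of operators is $(qq')(T)=\sum_{S\subset T}q(S)q'(T\setminus S)$.

If $[H,Q]=0$, the $(k+1)$-body part of the commutator gives

$$
Dq(T)\equiv\sum_{b\in T}\ \sum_{a\in T\setminus b}J(z_a,z_b)\;q(T\setminus b)\big|_{x_a\to[x_b,x_a]}=0,\qquad |T|=k+1.\tag{7}
$$

We describe the term $(a,b)$ by saying that *$b$ acts on $a$*.

Let $\mathcal S_k$ be the space of symmetric solutions of (7) that are rational functions of the $z_a$. Since $D$ is a derivation, $\mathcal S=\bigoplus_k\mathcal S_k$ is an algebra. By (4) and (6), the symbols of $Y_j(v)$ and $H_j$ are

$$
y_j(v)=\sum\mathrm{str}(v\,x_j\cdots x_1)\,\theta_{12}\cdots\theta_{j-1,j},\qquad
c_j=\frac1j\sum\mathrm{str}(x_j\cdots x_1)\,\theta_{12}\cdots\theta_{j-1,j}\theta_{j1},\tag{8}
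$$

where the sums run over all orderings of the $j$ points. They satisfy (7) on every ring, hence identically, so they belong to $\mathcal S$. Such chains and cycles are familiar from current correlators [18].

We shall prove that they generate $\mathcal S$ freely, and that every solution of (7) on a long ring comes from $\mathcal S$. This takes five steps, (A) to (E). The extremal-term arguments in (A) and (D) are in the spirit of [19], and the limit of widely separated points was used in [8].

The basic tool is a uniqueness statement for a chain coupled to a fixed probe. A *probe* is a finite-dimensional superspace $W$ with operators $A(x,u)$, linear in $x\in\mathfrak g$ and rational in $u$, such that $A(x,u)=uA_0(x)+O(u^2)$. For a $W$-valued symbol $f$, put

$$
\nabla f(T)=Df(T)+\sum_{b\in T}A(x_b,z_b)f(T\setminus b).\tag{9}
$$

**(A)** *Suppose that no nonzero vector of $W$ is annihilated by all $A_0(x)$. Then $\nabla$ is injective on symbols of degree $r$ on a generic set of $\kappa\ge(r+1)(r+3)$ points.*

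Injectivity is an open condition, so we may check it in a limit. Take $z_b=\epsilon^{b(b+1)/2}$ for $b=1,\dots,\kappa$. Rescale $f(S)$ by $\prod_{a\in S}\epsilon^a$, and the equation for $T$ by $\prod_{a\in T}\epsilon^{-a}$. The term omitting $b$ acquires a factor $\epsilon^{-b}$. As $\epsilon\to0$, each $b\ge2$ acts only on $b-1$. The point $1$ acts only on the probe, through $A_0$. We give the probe the label $0$.

Suppose that $f\ne0$ is annihilated by this limiting operator. Break each $S\cup\{0\}$ into maximal runs of consecutive integers. Among the $S$ with $f(S)\ne0$, choose one with the most runs. Let $0=\beta_0<\dots<\beta_s$ be the first elements of its runs, and put $\beta_{s+1}=\kappa+1$. Since $s\le r$, some $i$ has $\beta_{i+1}-\beta_i\ge r+3$.

Among the $S$ with $f(S)\ne0$ and these same first elements, choose one whose $i$th run is longest. Say this run ends at $b-1$. Then $b+1<\beta_{i+1}$, so $T=S\cup\{b\}$ has the same first elements.

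The equation for $T$ contains $f(T\setminus c)$ only when $c-1\in T\cup\{0\}$. If $c+1\in T$, then $T\setminus c$ has more runs than $S$. If $c+1\notin T$ and $c\neq b$, it has the same first elements and a longer $i$th run. In both cases $f(T\setminus c)=0$, so only $c=b$ survives.

For $b=1$ the equation says $A_0(x_1)f(S)=0$. For $b>1$ it says that $f(S)$ vanishes when $x_{b-1}$ is any commutator. Either way $f(S)=0$, a contradiction. This proves (A).

Our probes will be (right) modules of $\mathfrak g\otimes\mathcal O$, where $\mathcal O=\mathbb C[z]/(P)$ and $P$ is a polynomial with $P(0)\ne0$. The operator $A(x,u)$ will be the action of $x\otimes J(\cdot,u)$.

**(B)** *For such a probe, every rational solution of $\nabla f=0$ takes values in the invariant vectors of $W$, and satisfies $Df=0$.*

Here $A_0(x)=x\otimes z^{-1}$. These elements generate $\mathfrak g\otimes\mathcal O$, because $[\mathfrak g,\mathfrak g]=\mathfrak g$ and the positive powers of $z^{-1}$ span $\mathcal O$. The algebra $\mathfrak g\otimes\mathcal O$ equals its own commutator algebra, so the quotient of $W$ by its invariants has no nonzero invariants. Applying (A) to this quotient proves (B).

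We can now remove the lattice from the problem.

**(C)** *Every element of $\mathcal S_k$ is regular wherever the $z_a$ are distinct and nonzero. There is an $L_0(k)$ such that, for any set $Z$ of at least $L_0(k)$ nonzero complex numbers, restriction is a bijection from $\mathcal S_k$ to the solutions of (7) of degree $k$ on $Z$.*

Take a base $B$ of $\kappa=(k+1)(k+3)$ points and a set $w$ of $j$ further points, $1\le j\le k$. The values of a solution $q$ on $w$ together with $k-j$ points of $B$ form a symbol $q_w$ on $B$, with values in $(\mathfrak g^{\otimes j})^*$. On $w$ together with $k-j+1$ points of $B$, Eq. (7) reads

$$
\nabla q_w=\text{terms linear in the }q_{w'},\qquad w'\subset w,\quad |w'|=j-1 .\tag{10}
$$

The left side collects the terms that omit a point of $B$. Its probe is a module of the above kind, with $P=\prod_i(z-w_i)$, and has no invariants. So (A) applies.

Call $B$ *adapted* to a disjoint $k$-element set $S$ if $\nabla$ is injective for every nonempty $w\subset S$. For each $S$, this holds for all $B$ outside a hypersurface. If $B$ is adapted to $S$, we can solve (10) by Cramer's rule for $j=1,\dots,k$ in turn. This expresses $q(S)$ linearly through the values of $q$ on $B$. The coefficients are rational in the points of $S$ and regular near the given $S$. Taking $B$ generic proves the first assertion.

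All polynomials in this construction have degrees bounded in terms of $k$ and $m+n$. A nonzero polynomial of degree less than $|Z|$ cannot vanish on all tuples from $Z$. Hence, for large $|Z|$, we can choose $B\subset Z$ adapted to some $k$-element set, and therefore to a generic one. This shows that restriction is injective.

Given a solution $q$ on $Z$, the same formula defines a rational function $\tilde q$ of bounded degree. It agrees with $q$ on $Z^k$ outside a hypersurface $\Sigma$ of bounded degree. Symmetry of $\tilde q$ and the equation $D\tilde q=0$ thus hold on tuples from $Z$ outside hypersurfaces of bounded degree. They therefore hold identically, and $\tilde q\in\mathcal S_k$.

The difference $q-\tilde q$ is a solution on $Z$ that vanishes outside $\Sigma$. For any $S\subset Z$, choose a new base in $Z$ that is adapted to $S$ and has all its $k$-tuples of distinct points outside $\Sigma$. Then (10) gives $q(S)=\tilde q(S)$. This proves (C).

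We next control the behavior at $0$ and $\infty$.

**(D)** *Every $q\in\mathcal S_k$ is homogeneous of degree zero in the $z_a$. If any subset of the $z_a$ is multiplied by a common factor, $q$ has no pole when that factor is $0$ or $\infty$.*

By (C), $q$ is a finite sum of homogeneous solutions, so assume that $q\ne0$ has degree $\nu$. Expand it for $|z_1|\ll\dots\ll|z_k|$. Label the monomial $\prod_az_a^{\lambda_a-\lambda_{a-1}}$ by the sequence $(\lambda_0,\dots,\lambda_k)$, where $\lambda_0=0$ and $\lambda_k=\nu$. By (C), the entries that occur are bounded below.

In the term of (7) where $b$ acts on $a$, omitting $z_b$ repeats an entry. The factor $J=\sum_{\ell\ge1}\ell\,(z_a/z_b)^{\pm\ell}$ then adds $\ell$ to the block of entries between $a$ and $b$. This block ends in one of the two copies and excludes the other. Thus the sequences of $q$ contributing to a given sequence of $Dq$ are found by lowering a block by some $\ell\ge1$, and deleting an end entry of the block that has become equal to its outside neighbor.

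Let $\mu$ be the smallest entry occurring anywhere in $q$, and suppose that $\mu<0$. Among the sequences of $q$ containing $\mu$, take those of least sum. Among these choose one, $\lambda$, in which the first $\mu$ comes latest. Insert $\mu+1$ just before this $\mu$, and consider the coefficient of the resulting sequence in $Dq$.

No entry $\mu$ can be lowered, so every contributing sequence contains $\mu$. Its sum is at most that of $\lambda$. Equality holds only if it arises by merely deleting an entry $\mu+1$ adjacent to a $\mu$. Deleting any such entry other than the inserted one leaves the first $\mu$ later than in $\lambda$.

So $\lambda$ alone contributes, through a single term with $b=a+1$. Its coefficient must vanish on all commutators $[x_b,x_a]$, and hence is zero, a contradiction.

Thus all entries are nonnegative, and in particular $\nu\ge0$. The symmetry $z\to1/z$ of $J$ gives $\nu\le0$. Multiplying $z_1,\dots,z_j$ by $\eta$ multiplies a monomial by $\eta^{\lambda_j}$, so there is no pole at $\eta=0$. By homogeneity there is none at $\infty$. This proves (D).

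It remains to find the poles at coinciding points. For $q\in\mathcal S_k$, single out one point and write $G_1(y,w)=q(y,w;T)$, a symbol of degree $k-1$ in the remaining points $T$. We shall recursively define symbols $G_j(y,w)$ of degree $k-j$, linear in $y$; they vanish for $j>k$. Let $F_j(x,z;y,w)$ be $G_j(y,w)$ with one more point $(x,z)$ singled out.

Put $z=we^s$, so that $J(z,w)=s^{-2}+O(1)$ and $\theta(z,w)=s^{-1}+O(1)$. The sign $\simeq$ means equality of polar parts at $s=0$, and a prime means $w\partial_w$. In terms of the degree-one symbol $h(w)=\sum_cJ(w,z_c)x_c$, the operators (9) for probes at $w$, or at $z$ and $w$, are

$$
\nabla_wG(y)=DG(y)+G([h(w),y]),
$$
$$
\nabla_{z,w}F(x,y)=DF(x,y)+F([h(z),x],y)+F(x,[h(w),y]).
$$

**(E)** *There are functions $G_j$ and linear maps $\rho_j:\mathcal S_k\to\mathcal S_{k-j}$, $j\ge2$, such that for all $j\ge1$*

$$
F_j(x,z;y,w)\simeq\frac{\langle x,y\rangle\,\rho_{j+1}q}{s^2}+\frac{G_{j+1}([x,y],w)}{s}.\tag{11}
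$$

*The $G_j$ are regular at $w=0,\infty$. The formula $\Lambda_j(y)q=G_j(y,0)$ defines maps $\mathcal S_k\to\mathcal S_{k-j}$ satisfying*

$$
[\Lambda_i(x),\Lambda_l(y)]=\Lambda_{i+l}([x,y]).\tag{12}
$$

We argue by induction on $j$, for all $k$ at once, carrying along the identity

$$
\nabla_{z,w}F_j\simeq s^{-1}G_j'([x,y],w).\tag{13}
$$

For $j=1$, single out $(x,z)$ and $(y,w)$ in (7). The terms in which these points act on $T$ are regular at $z=w$. The others give

$$\nabla_{z,w}F_1\simeq J(z,w)\big[G_1([x,y],z)-G_1([x,y],w)\big],$$

which is (13). Letting one point tend to $0$ in (7) shows that $\Lambda_1(y)q\in\mathcal S_{k-1}$.

Now assume (13) for $j$, and (12) for $i+l\le j$. Fix a generic $w$.

Consider the polar part of $F_j$ modulo simple poles. It takes values in a module of the kind in (B), with $P$ a power of $z-w$. An element $v\otimes\varphi$ acts on it by

$$F\mapsto\varphi(z)F([v,x],y)+\varphi(w)F(x,[v,y]).$$

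By (13) and (B), this polar part is invariant. Taking $\varphi=z-w$ shows that the pole has order at most two. Taking $\varphi=1$ shows that the double pole is $\langle x,y\rangle\rho(w)/s^2$, where $\rho(w)\in\mathcal S$.

Let $R(x,y)$ be the coefficient of $1/s$. Since $h(z)=h(w)+sh'(w)+\cdots$, Eq. (13) gives

$$
\nabla_wR(x,y)=G_j'([x,y],w)-\langle h'(w),[x,y]\rangle\rho(w).\tag{14}
$$

The right side vanishes on the kernel $K$ of the bracket $\mathfrak g\otimes\mathfrak g\to\mathfrak g$. By (B), the restriction of $R$ to $K$ is invariant. The map $x\mapsto\sum_\alpha[x,e_\alpha]\otimes e^\alpha$, with $e^\alpha$ the dual basis, splits the bracket up to the nonzero Casimir eigenvalue. So $K$ is a direct summand, and its invariant functionals are multiples of $\langle\,,\rangle$. Therefore

$$
R(x,y)=G_{j+1}([x,y],w)+\langle x,y\rangle\sigma(w),\qquad\sigma(w)\in\mathcal S .
$$

This defines $G_{j+1}$, and (14) becomes

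$$
\nabla_wG_{j+1}(y,w)=G_j'(y,w)-\langle h'(w),y\rangle\rho(w).\tag{15}
$$

The functions $G_{j+1}$, $\rho$ and $\sigma$ are iterated Laurent coefficients of $q$ in the ratios of a cluster of points at $w$. By (C) and (D), they are regular at $w=0,\infty$, and their only possible poles in $w$ are at the points $z_c$ of $T$. But $\rho(w)$ and $\sigma(w)$ belong to $\mathcal S$ for generic $w$, so by (C) they are regular at $z_c=w$. Hence they do not depend on $w$. We denote them by $\rho_{j+1}q$ and $\sigma q$. Setting $w=0$ in (15) shows that $\Lambda_{j+1}(y)q\in\mathcal S$.

We next show that $\sigma=0$. The rational function

$$
F_j-\langle x,y\rangle J(z,w)\,\rho_{j+1}q-\theta(z,w)\big[G_{j+1}([x,y],w)+\langle x,y\rangle\sigma q\big]
$$

has no pole along $z=w$, $z=0$ or $w=0$. It is therefore regular at $z=w=0$, and its two iterated limits there agree. The corresponding limits of $\theta$ are $1$ and $0$, while those of $J$ vanish. This gives

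$$[\Lambda_1(x),\Lambda_j(y)]=\Lambda_{j+1}([x,y])+\langle x,y\rangle\sigma .$$

For $2\le i\le j$, substitute $\Lambda_i([x,\tilde x])=[\Lambda_1(x),\Lambda_{i-1}(\tilde x)]$ and use the Jacobi identity. Induction on $i$ yields

$$[\Lambda_i(x),\Lambda_{j+1-i}(y)]=\Lambda_{j+1}([x,y])+i\,\langle x,y\rangle\sigma .$$

Comparing $i=j$ with $i=1$, antisymmetry of the commutator gives $(j+1)\sigma=0$. This establishes (11) for $j$, and (12) for $i+l=j+1$.

To close the induction, single out a point $(x,z)$ in (15). Dropping terms regular at $z=w$, we get

$$
\nabla_{z,w}F_{j+1}+J(z,w)G_{j+1}([x,y],w)\simeq w\partial_w\big[F_j-J(z,w)\langle x,y\rangle\rho_{j+1}q\big],
$$

with the derivative taken at fixed $z$. By (11), the polar part of the right side is $s^{-2}G_{j+1}([x,y],w)+s^{-1}G'_{j+1}([x,y],w)$. The double poles cancel, leaving (13) for $j+1$. This proves (E).

We are ready to count. The maps $\rho_j$ commute with each other and with the $\Lambda_i$. The reason is that they extract Laurent coefficients from clusters of points which can be placed at different locations. So $\mathcal S$ is a module of the graded Lie superalgebra

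$$
\mathfrak a=\bigoplus_{j\ge1}\Lambda_j(\mathfrak g)\ \oplus\ \bigoplus_{j\ge2}\mathbb C\rho_j ,
$$

with brackets (12) and the $\rho_j$ central.

Suppose that $q\in\mathcal S_k$, $k\ge1$, is annihilated by $\mathfrak a$. If $G_{j+1}=0$, then (11) shows that $G_j$ has no pole at any $w=z_c$. It is then constant in $w$, and equals $\Lambda_j(y)q=0$. Descending from $G_{k+1}=0$, we find $q=0$.

By induction on $k$, an element $q\in\mathcal S_k$ is therefore determined by the numbers $uq$, where $u$ runs over the degree-$k$ part of the enveloping algebra of $\mathfrak a$. The Poincaré-Birkhoff-Witt theorem gives, coefficient by coefficient,

$$
\sum_k t^k\dim\mathcal S_k\ \le\ \prod_{j\ge1}\frac{(1+t^j)^{2mn}}{(1-t^j)^{m^2+n^2-1}}\ \prod_{j\ge2}\frac1{1-t^j}.\tag{16}
$$

The right side also counts the monomials in the $y_j(e_\alpha)$ and $c_j$. To see that these are independent, note that $\Lambda_j$ and $\rho_j$ are derivations of $\mathcal S$, since a pole at $z=w$ requires both points to lie in the same factor of a product.

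In (8), a pole arises only from two adjacent points. Taking its residue gives $G_2[y_j]=-G_1[y_{j-1}]$ for $j\geq2$ and $G_2[c_j]=-G_1[c_{j-1}]$ for $j\ge3$, with no double pole. Finally, $c_2=-J(z_1,z_2)\langle x_1,x_2\rangle$. It follows that

$$
\Lambda_j(x)\,y_j(v)=(-1)^{j-1}\langle v,x\rangle,\qquad \rho_jc_j=(-1)^{j-1},\qquad \Lambda_j(x)\,c_j=\rho_j\,y_j(v)=0 .
$$

Suppose there were a nonzero relation among the monomials. Take one of least degree, and let $j$ be the largest index in it. The maps $\Lambda_j$ and $\rho_j$ annihilate the generators of lower index and act as partial derivatives on those of index $j$. One of them produces a nonzero relation of lower degree, a contradiction. Hence (16) is an equality, and the monomials of degree $k$ form a basis of $\mathcal S_k$.

The theorem follows. We may take $L_0(k)$ nondecreasing. If $Q$ is a $k$-body invariant and $L\ge L_0(k)$, then by (C) its symbol is a unique combination of the monomials of degree $k$. Subtracting the corresponding ordered products of $Y_j(e_\alpha)$ and $H_j$ leaves a $(k-1)$-body invariant, and we repeat. Linear independence follows from the injectivity in (C). Summing over degrees up to $k$ multiplies (16) by $1/(1-t)$, which gives (5).

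In conclusion, the Yangian generators and the higher Hamiltonians produce every few-body invariant of the $1/r^2$ supersymmetric t-J model on a long uniform ring. In particular, on such a ring a few-body operator that commutes with $H$ automatically commutes with the lattice translation and with every $H_j$, since the generators do. It cannot connect degenerate states that differ in momentum or in the eigenvalue of some $H_j$, so such degeneracies have no few-body symmetry behind them.

Steps (A) to (E) do not use the equal spacing. Thus (5) also bounds the number of $k$-body invariants of the Hamiltonian (2) for any choice of $L\geq L_0(k)$ distinct nonzero $z_a$, and the uniform ring attains this bound.

Finally, we comment on the hypotheses. The theorem fails for $N=1$, where the model is free and each of the $L$ momentum occupation numbers is a two-body invariant. Some relation between $k$ and $L$ is also necessary, since the reflection of the ring is an $L$-body invariant that does not commute with translation. The matrices in (C) have size $e^{O(k\log k)}$, so the proof gives $L_0(k)=e^{O(k\log k)}$. We do not know whether a bound linear in $k$ suffices. The second lattice of [6], whose couplings are not of the form (2), and the non-supersymmetric couplings are not treated here.
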